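\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Nm}{\mathsf{N}}

\begin{document}

\title{{\bf On the periodic points attached to Ramanujan's cubic continued fraction}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Akkarapakam and Morton have expressed the periodic points of the algebraic functions defined by $x^2+2xy^2-y=0$ and $-xy^2+x^2+y^2+3x=0$ through singular values of Ramanujan's cubic continued fraction $c(\tau)$ and two related $\eta$-quotients, and have identified the ring class fields these values generate. We give one short proof of both theorems. Read backwards, a periodic orbit produces an integral matrix fixing $\tau$, so that periodicity becomes a parity condition on the quadratic equation of $\tau$. The same equation gives the minimal period and the field. Every calculation can be done by hand.
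\end{abstract}

\section{Introduction.}

A number $x \in \CC$ is a {\it periodic point} of period $n \ge 1$ for the algebraic function defined by $P(x,y)=0$ (briefly, for $P$) if there are numbers $x_0, \dots, x_n$ with
$$x_0=x_n=x, \qquad P(x_0,x_1) = P(x_1,x_2) = \cdots = P(x_{n-1},x_n) = 0.$$
When $P$ has rational coefficients, the conjugates of a periodic point are again periodic. Morton and his coauthors have shown, for a number of modular equations $P$, that the periodic points generate class fields of imaginary quadratic fields. \medskip

Two of their papers concern Ramanujan's cubic continued fraction
$$c(\tau)=\cfrac{q^{1/3}}{1+\cfrac{q+q^2}{1+\cfrac{q^2+q^4}{1+\cdots}}} = \frac{\eta(\tau) \eta^3(6\tau)}{\eta(2\tau) \eta^3(3\tau)}, \ \ q = e^{2\pi i \tau},$$
where $\tau$ lies in the upper half-plane $\HH$. Akkarapakam and Morton treated its modular equation of degree $3$ in \cite{am1}. In \cite{am2} they treated the equation $g(x,y)=x^2+2xy^2-y=0$ of degree $2$, working with the polynomials
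$$g_1(x,y) = 4g(x/2,y/2) = x^2+xy^2-2y, \qquad k(x,y) = -xy^2+x^2+y^2+3x$$
and the functions
$$s(\tau) = \frac{\eta^4(\tau) \eta^2(6\tau)}{\eta^2(2\tau) \eta^4(3\tau)} = 1-4q+\cdots, \qquad r(\tau) = \frac{\eta^2(\tau) \eta^4(6\tau)}{\eta^4(2\tau) \eta^2(3\tau)} = q^{1/2}+\cdots.$$
Our purpose is to give a short proof of their two classification theorems \cite[Thms. 1.1, 1.4]{am2}. \medskip

Call $w \in \HH$ {\it admissible} if
$$w = \frac{a+\sqrt{-d}}{2}, \qquad -d = d_Kf^2 \equiv 1 \ (\textrm{mod} \ 8), \qquad a \ \textrm{odd},$$
where $d_K$ is the discriminant of $K=\Q(\sqrt{-d})$. The last condition is equivalent to $8 \mid a^2+d$, so the norm $\Nm(w)=(a^2+d)/4$ is even. Let $\fp_2$ be the prime of $K$ above $2$ which divides $w$, let $\Omega_m$ be the ring class field of conductor $m$ over $K$, and put $\omega=e^{2\pi i/3}$.

\begin{thm}
For admissible $w$, put $\varepsilon = (-1)^{1+\Nm(w)/2}$.
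\begin{enumerate}[(a)]
\item The numbers $s(w/2)$ and $3\varepsilon r(w/2)$ are periodic for $k$, with even minimal periods. Their negatives are not periodic.

\item If $3 \mid \Nm(w)$, then $s(w/6)$ and $s(w/6+1/2)$ are periodic for $k$.

\item The set of periodic points for $k$ consists of $0,-1,3$ and the conjugates over $\Q$ of the numbers in (a) and (b), as $w$ varies. In (b) it suffices to use those $w$ with $3 \nmid f$ and $\left(\frac{d_K}{3}\right) \in \{0,1\}$.

\item Each number in (a) generates $\Omega_{3f}$ over $\Q$, and each number in (b) generates $\Omega_f$ over $\Q$. Moreover,
\begin{equation}
\varepsilon = -r(w/2)\, s\left(\frac{w}{2}+\frac{1}{2}\right)^{\sigma^{-1}}, \qquad \sigma = \left(\frac{\Omega_{3f}/K}{\fp_2}\right).
\label{eqn:sign}
\end{equation}
\end{enumerate}
\label{thm:k}
\end{thm}

\begin{thm}
\begin{enumerate}[(a)]
\item The set of periodic points for $g_1$ consists of $0,\omega^i,-2\omega^i$ and the conjugates over $\Q$ of
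\begin{equation}
2\omega^i c(w/2), \quad 2\omega^i c(w/6), \quad 2\omega^i c(w/6+1/2), \quad 2\omega^i c(-1/(3w)),
\label{eqn:list}
\end{equation}
for $i \in \{0,1,2\}$ and admissible $w$. All of them are algebraic integers.

\item The numbers $2c(3w/2)$ and $-1/c(3w/2)$ are periodic for $g_1$. With $\mathcal{A}(x)=\frac{2-2x}{2+x}$ and $\mathcal{B}(x)=\frac{x+2}{x-1}$,
$$2c\left(\frac{-1}{3w}\right) = \frac{1-2c(3w/2)}{1+c(3w/2)} = \mathcal{A}(2c(3w/2)) = \mathcal{B}\left(\frac{-1}{c(3w/2)}\right).$$

\item With $e = \gcd(9,\Nm(w))$, we have
\begin{gather*}
\Q(c(w/2)) = \Omega_{3f}, \qquad \Q(c(w/6)) = \Omega_{9f/e},\\
\Q(c(-1/(3w))) = \Q(c(3w/2)) = \Omega_{9f}.
\end{gather*}
The conjugates of all four numbers in \eqref{eqn:list} lie in $\Omega_{9f}$. Those of the first lie in $\Omega_{3f}$, and those of the second and third lie in $\Omega_{3f}$ if and only if $3 \mid \Nm(w)$.
\end{enumerate}
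\label{thm:g}
\end{thm}

The expression for $\varepsilon$ in terms of $\Nm(w)$ and the exact determination of $\Q(c(w/6))$ are small additions to \cite{am2}. The final condition $3 \mid \Nm(w)$ is assumed in \cite[Prop. 5.7]{am2}, but is missing from the statement of \cite[Thm. 1.4]{am2}. It cannot be omitted; see the example in Section 5. \medskip

We derive both theorems from one criterion. Let $N$ be an even positive integer. An imaginary quadratic number $\tau \in \HH$ satisfies exactly one equation
$$NA\tau^2+B\tau+C=0, \qquad A,B,C \in \Z, \ \ A>0, \ \ \gcd(A,B,C)=1.$$
We call $(A,B,C)$ the {\it triple of $\tau$ at level $N$}, and set
$$D = B^2-4NAC, \qquad \theta = NA\tau = \frac{-B+\sqrt{D}}{2}, \qquad \OO = [\theta,1], \qquad \fp=[\theta,2],$$
where brackets denote the $\Z$-span. Thus $\OO$ is the order of discriminant $D$. Let $\HH_N$ be the set of those $\tau$ for which $B$ is odd. For $\tau \in \HH_N$ we have $D \equiv 1$ (mod $8$), and $\fp$ is an invertible ideal of $\OO$ with $\fp \bar\fp = 2\OO$ and $\fp \neq \bar\fp$. Finally, put
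$$F_{12}(\tau) = -s(\tau), \ \ P_{12}=k; \qquad F_{18}(\tau) = 2c(3\tau), \ \ P_{18}=g_1.$$

\begin{thm}
Let $N=12$ or $18$, let $\tau \in \HH$, and put $x=F_N(\tau)$. Then $x$ is periodic for $P_N$ if and only if $\tau \in \HH_N$. In that case:
\begin{enumerate}[(a)]
\item the minimal period of $x$ is the order of $\fp$ in the class group of $\OO$;
\item $\Q(x)$ is the ring class field of $\OO$;
\item $P_N(x,x^{\sigma})=0$, where $\sigma$ is the Artin symbol of $\fp$.
\end{enumerate}
\label{thm:crit}
\end{thm}

The proof in \cite{am2} reduces the problem for $g_1$ to the problem for $k$. It then uses a second continued fraction to reduce the latter to Morton's classification \cite{mdeu} of the periodic points connected with the quartic Fermat equation. It also needs class invariants, prime factorizations of singular values, $2$-adic series and resultants found by computer. None of these is used here, and no result of \cite{am2} is assumed. (The auxiliary Theorems 1.2 and 1.3 of that paper belong to its method, and are not reproved.) We quote four classical identities, the standard criterion for $\eta$-quotients, and the main theorem of complex multiplication. The last of these is needed only for the statements about fields and conjugates. The periodicity criterion and the periods are obtained without it. \medskip

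The ideas we combine have earlier sources. That a closed chain of isogenies forces complex multiplication goes back to Kronecker (see \cite[\S\S 11, 13]{cox}). Elkies \cite{elk} found $k=0$ as the recursion for the tower $X_0(3 \cdot 2^n)$. The triples, and the action of ideals on pairs of lattices, come from the theory of Heegner points \cite{gr}, \cite{gkz}. Cycles of isogenies with level structure are studied $p$-adically in \cite{gk} and over finite fields in \cite{pv}. For general results on the fields generated by singular values and by CM points of $X_0(N)$, see \cite{cy}, \cite{ckp} and \cite{cl}. For the values $s(w/2)$ and $2c(w/2)$, the conclusions (a)--(c) of Theorem \ref{thm:crit} are due to Akkarapakam and Morton. \medskip

Section 2 collects the identities we need, and Section 3 proves Theorem \ref{thm:crit}. In Sections 4 and 5 we apply it to the listed values, and in Section 6 we show that the lists are complete.

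\section{Identities for $c(\tau)$, $s(\tau)$ and $r(\tau)$.}

The functions $c,s,r$ are holomorphic and nowhere zero on $\HH$, and $\tau \mapsto \tau+1$ multiplies them by $\omega, 1, -1$, respectively. We take the following identities from \cite[pp. 368-371]{coo}, \cite[Thm. 1]{chan} and \cite[Thm. 6.12]{coo}, respectively:
\begin{gather}
\label{eqn:sr} s^2(\tau) = 1-8c^3(\tau), \qquad \frac{1}{r^2(\tau)} = 1+\frac{1}{c^3(\tau)},\\
\label{eqn:chan} g_1(2c(\tau),2c(2\tau)) = 0,\\
\label{eqn:inv} 2c(-1/\tau) = \frac{1-2c(\tau/2)}{1+c(\tau/2)}.
\end{gather}
The formula $\eta^2(-1/\tau)=-i\tau\eta^2(\tau)$ and \eqref{eqn:sr} give
\begin{equation}
s\left(\frac{-1}{6\tau}\right) = 3r(\tau), \qquad r^2(\tau) = \frac{1-s^2(\tau)}{9-s^2(\tau)}.
\label{eqn:fricke}
\end{equation}
The next two lemmas are essentially known (compare \cite{am2}, \cite{ckp}, \cite{elk}), but we prove them. Put $F_6(\tau)=s^2(\tau)$.

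\begin{lem}
For $N=6,12,18$, the function $F_N$ maps $X_0(N)$ isomorphically onto $\mathbb{P}^1(\CC)$. We have
$$F_{12}(\HH) = \CC \setminus \{0,\pm1,\pm3\}, \qquad F_{18}(\HH) = \CC \setminus \{0,\omega^i,-2\omega^i : i=0,1,2\},$$
and $s\left(\frac{\tau}{6\tau+1}\right) = -s(\tau)$.
\label{lem:haupt}
\end{lem}

\begin{proof}
We use the criterion of Newman and Ligozat \cite[Thms. 1.64, 1.65]{ono}. Suppose that $\sum e_\delta=0$, that $24$ divides $\sum \delta e_\delta$ and $\sum (N/\delta)e_\delta$, and that $\prod \delta^{e_\delta}$ is a rational square. Then $\prod_{\delta \mid N}\eta(\delta\tau)^{e_\delta}$ is a modular function for $\Gamma_0(N)$, and its order at a cusp with denominator $m \mid N$ is
$$\frac{N}{24\gcd(m^2,N)}\sum_{\delta \mid N} \frac{\gcd(m,\delta)^2e_\delta}{\delta}.$$
The hypotheses hold for $c^3(\tau)$, $s(\tau)$ and $c(3\tau)$, with $N=6,12,18$, respectively. The orders of $c^3$ at the four cusps $m=1,2,3,6$ of $X_0(6)$ are $0,0,-1,1$, so $c^3$ and $s^2=1-8c^3$ have degree $1$ on $X_0(6)$. Hence $s^2(\tau)$ has degree $2$ on $X_0(12)$ and $c^3(3\tau)$ has degree $3$ on $X_0(18)$. It follows that $F_{12}$ and $F_{18}$ have degree $1$.

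By \eqref{eqn:sr}, $8c^3$ omits the values $0,1,-8,\infty$ on $\HH$. This gives $6$ omitted values for $F_{12}$ and $8$ for $F_{18}$, counting $\infty$. There are no others, since $X_0(12)$ has $6$ cusps and $X_0(18)$ has $8$. Finally, $\tau \mapsto \tau/(6\tau+1)$ lies in $\Gamma_0(6)$ but not in $\Gamma_0(12)$, so it fixes $s^2$ but not $s$.
\end{proof}

\begin{lem}
For $N=12,18$ and all $\tau \in \HH$,
\begin{equation}
P_N(X,F_N(\tau)) = \left(X-F_N\left(\frac{\tau}{2}\right)\right)\left(X-F_N\left(\frac{\tau+1}{2}\right)\right).
\label{eqn:factor}
\end{equation}
Furthermore,
\begin{equation}
s\left(\tau+\frac12\right) = \frac{3-s(\tau)}{1+s(\tau)}, \qquad r(2\tau) = \frac{1-s(\tau)}{3+s(\tau)}.
\label{eqn:half}
\end{equation}
\label{lem:factor}
\end{lem}

\begin{proof}
Put $x=2c(\tau)$, $y=2c(2\tau)$ and $s=s(\tau)$. Multiplying \eqref{eqn:chan} by $x$ gives $(1-xy)^2=1-x^3=s^2$, and letting $q \to 0$ shows that $xy=1-s$. Cubing, we get $(1-s^2)(1-s^2(2\tau))=(1-s)^3$. Hence
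\begin{equation}
1-s^2(2\tau) = \frac{(1-s)^2}{1+s}, \qquad 9-s^2(2\tau) = \frac{(3+s)^2}{1+s}.
\label{eqn:double}
\end{equation}
Since $k(X,Y)=(1+X)^2-(1-X)(1-Y^2)$, the first equation says that $P_N(F_N(\tau),F_N(2\tau))=0$ for $N=12$. For $N=18$ this is \eqref{eqn:chan}. As $F_N$ has period $1$, both $F_N(\tau/2)$ and $F_N((\tau+1)/2)$ are roots of the monic quadratic $P_N(X,F_N(\tau))$. They are distinct functions, because the coefficient of $q$ in $F_N$ is not zero. This proves \eqref{eqn:factor}.

Taking $N=12$ and $X=1$ in \eqref{eqn:factor}, with $2\tau$ in place of $\tau$, gives $4=(1+s(\tau))(1+s(\tau+\frac12))$. This is the first formula in \eqref{eqn:half}. The two sides of the second have the same square, by \eqref{eqn:fricke} and \eqref{eqn:double}, and the same leading term $q$.
\end{proof}

\section{Singular values as periodic points.}

Let $N \in \{6,12,18\}$. By a {\it pair} we mean a pair $\Lambda=(L,L')$ of lattices $L \subset L'$ in $\CC$ with $L'/L$ cyclic of order $N$. Every pair is homothetic to
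$$\Lambda_\tau = ([\tau,1],[\tau,1/N])$$
for some $\tau \in \HH$, which is unique modulo $\Gamma_0(N)$ \cite[Thm. 1.5.1]{ds}. We then write $F_N(\Lambda)=F_N(\tau)$. By Lemma \ref{lem:haupt}, two pairs have the same value of $F_N$ if and only if they are homothetic. Define
$$I(\Lambda) = \{\lambda \in \CC : \lambda L' \subset L\}.$$

\begin{lem}
Let $\tau$ have the triple $(A,B,C)$ at level $N$, and write $\Lambda_\tau=(L,L')$.
\begin{enumerate}[(a)]
\item $\{\lambda \in \CC : \lambda L \subset L, \ \lambda L' \subset L'\}=\OO$, and $I(\Lambda_\tau)=[\theta,N]$.
\item If $B$ is odd, then $\fp\Lambda_\tau = 2\Lambda_{(\tau+C)/2}$.
\end{enumerate}
\label{lem:pairs}
\end{lem}

\begin{proof}
(a) The conditions $\lambda \in L$ and $\lambda/N \in L'$ say that $\lambda=Nu\tau+v$ with $u,v \in \Z$. The remaining condition $\lambda\tau \in L$ says that $Nu\tau^2 \in [\tau,1]$, that is, $A \mid u$. So the ring in question is $[\theta,1]$. It contains $I(\Lambda_\tau)$, and its element $\lambda$ lies in $I(\Lambda_\tau)$ exactly when $\lambda/N \in L$, that is, when $N \mid v$.

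(b) The lattice $\fp L$ is spanned by $2L$, by $\theta = NA\tau \in 2L$, and by $\theta\tau=-B\tau-C$, which is congruent to $\tau+C$ modulo $2L$. Thus $\fp L=[\tau+C,2]$. To obtain $\fp L'$ we adjoin $2/N$ and $\theta/N=A\tau$. As $N$ is even, $[\tau+C,2/N]$ contains $1$ and $\tau$, so $\fp L'=[\tau+C,2/N]$.
\end{proof}

By (a), $I=I(\Lambda_\tau)$ determines $\OO=\Z+I$, the parity of $B$ (which is that of $D$), and $\fp=2\Z+I$. An invertible fractional ideal $\fa$ of $\OO$ is locally principal, so $\fa\Lambda_\tau=(\fa L,\fa L')$ is again a pair, and
\begin{equation}
I(\fa\Lambda_\tau)=I(\Lambda_\tau).
\label{eqn:I}
\end{equation}
Homotheties also preserve $I$. Hence, for $\tau \in \HH_N$, the pair $\fa\Lambda_\tau$ is homothetic to $\Lambda_{\tau'}$ for some $\tau' \in \HH_N$ with the same $\OO$ and the same $\fp$.

\begin{prop}
Let $N=12$ or $18$. Then $F_N(\tau)$ has period $n$ for $P_N$ if and only if $\tau \in \HH_N$ and $\fp^n$ is principal.
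\label{prop:period}
\end{prop}

\begin{proof}
Suppose that $x_0=x_n=F_N(\tau)$ and $P_N(x_i,x_{i+1})=0$ for $0 \le i<n$. Applying \eqref{eqn:factor} to $x_n, x_{n-1}, \dots, x_1$ in turn gives $x_0=F_N((\tau+m)/2^n)$ for some $m \in \Z$. By Lemma \ref{lem:haupt}, $\tau$ is therefore fixed by a matrix
$$M=\gamma\begin{pmatrix} 1 & m \\ 0 & 2^n \end{pmatrix} = \begin{pmatrix} \alpha & \beta \\ Nu & \delta \end{pmatrix}, \qquad \gamma \in \Gamma_0(N).$$
Since $N$ is even, $\alpha$ is odd and $\delta$ is even. So the equation
$$Nu\tau^2+(\delta-\alpha)\tau-\beta=0$$
has an odd middle coefficient, and $u \neq 0$ because $\tau$ is not real. Thus $(u,\delta-\alpha,-\beta)$ is an integer multiple of the triple of $\tau$, which shows that $\tau \in \HH_N$ and $A \mid u$. The non-real eigenvalue $\lambda=Nu\tau+\delta$ of $M$ lies in $\OO$, and has norm $2^n$ and odd trace. In particular, it is not divisible by $2\OO=\fp\bar\fp$. Hence $\lambda\OO$ is $\fp^n$ or $\bar\fp^n$, and $\fp^n$ is principal.

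Conversely, let $\tau \in \HH_N$. By the remark after \eqref{eqn:I}, Lemma \ref{lem:pairs}(b) applies to each pair $\fp^i\Lambda_\tau$, up to homothety. With \eqref{eqn:factor} it gives
\begin{equation}
P_N\big(F_N(\fp^{i+1}\Lambda_\tau),F_N(\fp^i\Lambda_\tau)\big)=0, \qquad i \in \Z.
\label{eqn:chain}
\end{equation}
If $\fp^n$ is principal, then $F_N(\fp^n\Lambda_\tau)=F_N(\tau)$, and this chain closes after $n$ steps.
\end{proof}

This proves the criterion in Theorem \ref{thm:crit}, together with part (a). For the other parts we recall how Galois groups act on pairs. \medskip

The pair $(L,L')$ represents the elliptic curve $E=\CC/L$ with the subgroup $G=L'/L$. On the canonical model of $X_0(N)$ over $\Q$, an automorphism $\sigma$ of $\CC$ takes the point $(E,G)$ to $(E^\sigma,G^\sigma)$ \cite[Ch. 7]{ds}. The function $F_N$ is defined over $\Q$ on this model, since its $q$-expansion is rational.

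The main theorem of complex multiplication \cite[Thm. 5.4]{shi} is the following statement. Let $L \subset K$ be a lattice, let $E \cong \CC/L$, and let $\sigma \in \textrm{Aut}(\CC/K)$ act on $K^{\rm ab}$ as the Artin symbol of the id\`ele $t$. Then there is an isomorphism $E^\sigma \cong \CC/t^{-1}L$ under which $\sigma$ acts on torsion points as $t^{-1}: K/L \to K/t^{-1}L$.

If $L$ is an $\OO$-module, then $t^{-1}L=\fa^{-1}L$ for the invertible ideal $\fa=t\OO$. Let $\Omega$ be the ring class field of $\OO$, and let $\fa \mapsto \sigma_\fa$ be the Artin isomorphism from the class group of $\OO$ onto $\textrm{Gal}(\Omega/K)$. For $\tau \in \HH_N$ and $K=\Q(\tau)$, the theorem gives
\begin{equation}
F_N(\Lambda_\tau)^\sigma = F_N(\fa^{-1}\Lambda_\tau) \quad \textrm{if} \ \sigma \in \textrm{Aut}(\CC/K) \ \textrm{and} \ \sigma|_\Omega=\sigma_\fa.
\label{eqn:cm}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:crit}(b),(c)]
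Write $\Lambda=\Lambda_\tau$. By \eqref{eqn:cm}, $\sigma$ fixes $x$ if and only if $\mu\fa\Lambda=\Lambda$ for some $\mu \in K^\times$. By Lemma \ref{lem:pairs}(a), this equation holds if and only if $\mu\fa$ and its inverse both lie in $\OO$, that is, $\mu\fa=\OO$. So $\sigma$ fixes $x$ exactly when it is trivial on $\Omega$. Hence $K(x)=\Omega$.

The complex conjugate of $x$ is $F_N(\bar\Lambda)$, and $I(\bar\Lambda)=\overline{I(\Lambda)} \neq I(\Lambda)$ because $\bar\fp \neq \fp$. By \eqref{eqn:I} and \eqref{eqn:cm}, $\bar x$ is not conjugate to $x$ over $K$. Therefore $[\Q(x):\Q]>[K(x):K]=\frac12[\Omega:\Q]$, which forces $\Q(x)=\Omega$. Part (c) is \eqref{eqn:chain} with $i=-1$, in view of \eqref{eqn:cm}.
\end{proof}

\section{Results for $s(\tau)$ and $r(\tau)$.}

\begin{prop}
Let $\tau \in \HH_6$ have the triple $(A,B,C)$ at level $6$. Then $x=(-1)^{A+1}s(\tau)$ is periodic for $k$, and $-x$ is not. Statements (a)--(c) of Theorem \ref{thm:crit} hold for $x$ and $k$, with the $\OO$ and $\fp$ attached to $\tau$ at level $6$.
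\label{prop:six}
\end{prop}

\begin{proof}
The point $\tau^*=\tau/(6\tau+1)$ has the triple $(A-B+6C,B-12C,C)$ at level $6$. Its $\theta$ is $\theta+6C$, so it has the same $\OO$ and $\fp$ as $\tau$. Passing from $\tau$ to $\tau^*$ changes both the parity of $A$ and the sign of $s$, and so leaves $x$ unchanged. Of these two points, let $\tau_0$ be the one with even first entry and $\tau_1$ the other. Then $x=F_{12}(\tau_0)$ and $-x=F_{12}(\tau_1)$.

At level $12$, a level $6$ triple $(A,B,C)$ becomes $(A/2,B,C)$ if $A$ is even, and $(A,2B,2C)$ if $A$ is odd. Thus $\tau_0 \in \HH_{12}$, with $\theta$ unchanged, while $\tau_1 \notin \HH_{12}$. Now apply Theorem \ref{thm:crit}.
\end{proof}

From now on, for admissible $w$, we write $\nu=\Nm(w)$, so that $w^2-aw+\nu=0$. For $m \in \Z$ the number $w+m$ is admissible with the same $d$, and $\Nm(w+m)=\nu+am+m^2$. In particular, $\Nm(w+3) \equiv \nu$ (mod $3$). The assertions about $w/6+1/2=(w+3)/6$ in Theorems \ref{thm:k} and \ref{thm:g} therefore follow from those about $w/6$.

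\begin{proof}[Proof of Theorem \ref{thm:k}(a),(b),(d)]
The equation of $w$ gives the following triples. The last entry of the table uses \eqref{eqn:fricke}.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$\tau$ & triple at level $6$ & $D$ & $(-1)^{A+1}s(\tau)$\\
\hline
$w/2$ & $(1,\,-3a,\,3\nu/2)$ & $-9d$ & $s(w/2)$\\
$w/6$, if $3 \mid \nu$ & $(1,\,-a,\,\nu/6)$ & $-d$ & $s(w/6)$\\
$-1/(3w)$ & $(3\nu/2,\,3a,\,1)$ & $-9d$ & $3\varepsilon r(w/2)$\\
\hline
\end{tabular}
\end{center}
Proposition \ref{prop:six} now gives everything except the evenness of the periods and \eqref{eqn:sign}. In the first and last rows, a period $n$ yields an element of norm $2^n$ in the order $[3w,1]$. Such a norm is a square modulo $3$, so $n$ is even.

To prove \eqref{eqn:sign}, put $y=s(w/2)^{\sigma^{-1}}$. In the first row $\fp=[3w,2]$ lies below $\fp_2$, so $k(y,\pm s(w/2))=0$ by Proposition \ref{prop:six}. By \eqref{eqn:factor}, $y=-s(z)$, where $z=(w+2m)/4$ with $m \in \{0,1\}$. We have
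$$4z^2-(a+4m)z+\tfrac14\Nm(w+2m)=0.$$
Since $y$ is periodic, $z \in \HH_{12}$, so the ratio of the last two coefficients has odd denominator. Hence $4$ divides $\Nm(w+2m) = \nu+2am+4m^2$. This means that $m \equiv \nu/2$ (mod $2$), or $(-1)^m=-\varepsilon$. Now \eqref{eqn:half} gives
$$s\left(\frac w2+\frac12\right)^{\sigma^{-1}} = \frac{3-y}{1+y} = \frac{3+s(z)}{1-s(z)} = \frac{1}{r(w/2+m)} = \frac{-\varepsilon}{r(w/2)},$$
as required.
\end{proof}

\noindent {\bf Remark.} For $(a,d)=(1,7),(13,23),(23,15)$ we have $\nu=2,48,136$ and $\varepsilon=1,-1,-1$. These agree with the signs in \cite[Tables 2, 3]{am2}.

\section{Results for $c(\tau)$.}

\begin{lem}
Let $x \neq 0$ be periodic for $g_1$. Then $\omega x$ and $-2/x$ are periodic for $g_1$, and $x$ is an algebraic integer.
\label{lem:sym}
\end{lem}

\begin{proof}
Take a cycle $(x_i)$ through $x$. No $x_i$ is zero, because $g_1(X,0)=X^2$. We have
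$$g_1(\omega^j X,\omega^{2j}Y)=\omega^{2j}g_1(X,Y), \qquad X^2Y^2g_1(-2/Y,-2/X)=4g_1(X,Y).$$
By the first identity, going round the cycle twice and multiplying its terms alternately by $\omega$ and $\omega^2$ gives a cycle through $\omega x$. By the second, the numbers $-2/x_i$, in reverse order, form a cycle.

The $x_i$ are algebraic, by Lemma \ref{lem:haupt} and Theorem \ref{thm:crit}. Suppose that $|x|>1$ for a non-archimedean absolute value on $\overline{\Q}$. As $g_1(X,Y)$ is monic in $X$, $|x_{i+1}| \le 1$ implies $|x_i| \le 1$. So $|x_i|>1$ for all $i$. Choose $i$ with $|x_{i+1}|$ maximal. In the equation $x_i^2+x_ix_{i+1}^2-2x_{i+1}=0$ the middle term is then strictly larger than the other two, which is impossible.
\end{proof}

\begin{prop}
The numbers \eqref{eqn:list} are periodic for $g_1$, and parts (b) and (c) of Theorem \ref{thm:g} hold.
\label{prop:c}
\end{prop}

\begin{proof}
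We apply Theorem \ref{thm:crit} to the following points.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$\tau$ & triple at level $18$ & $D$ & $F_{18}(\tau)$\\
\hline
$w/6$ & $(1,\,-3a,\,\nu/2)$ & $-9d$ & $2c(w/2)$\\
$w/18$ & $\frac1e(9,\,-9a,\,\nu/2)$ & $-81d/e^2$ & $2c(w/6)$\\
$-1/(9w)$ & $(9\nu/2,\,9a,\,1)$ & $-81d$ & $2c(-1/(3w))$\\
\hline
\end{tabular}
\end{center}
The middle entries of the triples are odd, so the three values are periodic and generate $\Omega_{3f}$, $\Omega_{9f/e}$ and $\Omega_{9f}$, respectively. The first row, applied to the admissible number $3w$, shows that $2c(3w/2)$ is periodic and generates $\Omega_{9f}$. By Lemma \ref{lem:sym}, the numbers \eqref{eqn:list} and $-1/c(3w/2)$ are periodic. The formula in Theorem \ref{thm:g}(b) is \eqref{eqn:inv} with $\tau=3w$.

Finally, $\omega=c((w+2)/2)/c(w/2)$ lies in $\Omega_{3f}$. The statements about conjugates follow, since the fields $\Omega_f \subset \Omega_{3f} \subset \Omega_{9f}$ are normal over $\Q$ and $[\Omega_{9f}:\Omega_{3f}]=3$.
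\end{proof}

\noindent {\bf Example.} Let $w=(1+\sqrt{-7})/2$, so that $\nu=2$ and $e=1$. Then $c(w/6)$ generates $\Omega_9$, of degree $2h(-567)=24$, whereas $\Omega_3$ has degree $2h(-63)=8$. So the condition $3 \mid \Nm(w)$ in Theorem \ref{thm:g}(c) is needed.

\section{Determining all periodic points up to conjugacy.}

\begin{lem}
If $\tau \in \HH_6$, then $s^2(\tau)$ is conjugate over $\Q$ to $s^2(\tau_0)$, where, for some admissible $w$, one of the following holds:
\begin{enumerate}[(i)]
\item $\tau_0=w/6$, with $3 \mid \Nm(w)$, $3 \nmid f$ and $\left(\frac{d_K}{3}\right) \in \{0,1\}$;
\item $\tau_0=w/2$;
\item $\tau_0=-1/(3w)$.
\end{enumerate}
\label{lem:normal}
\end{lem}

\begin{proof}
We work at level $6$. Let $(A,B,C)$ be the triple of $\tau$, so that $D=B^2-24AC$, and write $\Lambda_\tau=(L,L')$.

Suppose first that $3 \nmid \gcd(A,B)$. As $B$ is odd, the polynomial $AX^2+BX+6C$ is then primitive, and $6\tau$ is one of its roots. So $\fa=L'=\frac16[6\tau,1]$ is an invertible fractional ideal of $\OO$ \cite[Prop. 7.4, Lemma 7.5]{cox}. We have $\fa^{-1}\Lambda_\tau=(\fa^{-1}L,\OO)$, and
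$$\fa^{-1}L=I(\fa^{-1}\Lambda_\tau)=I(\Lambda_\tau)=[\theta,6].$$
Thus $\fa^{-1}\Lambda_\tau=6\Lambda_{\theta/6}$, and $s^2(\tau)$ is conjugate to $s^2(\theta/6)$ by \eqref{eqn:cm}. The number $\theta=(-B+\sqrt D)/2$ is admissible and has norm $6AC$. If $9 \nmid D$, then (i) holds with $w=\theta$, since $D \equiv B^2$ (mod $3$). If $9 \mid D$, then $3 \mid B$, and (ii) holds with $w=\theta/3$.

Now suppose that $3$ divides $A$ and $B$. Then $9 \mid D$ and $3 \nmid C$. The point $-1/(6\tau)$ has the triple $(C,-B,A)$, so the case just treated shows that $s^2(-1/(6\tau))$ is conjugate to some $s^2(w/2)$. By \eqref{eqn:fricke}, the map $X \mapsto 9(1-X)/(9-X)$ takes $s^2(z)$ to $s^2(-1/(6z))$ for every $z \in \HH$. Applying it to both numbers gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:k}(c)]
Consider first the values $0,\pm1,\pm3$ omitted by $F_{12}$. Since $k(X,X)=-X(X+1)(X-3)$, the points $0,-1,3$ are fixed. Since $k(1,Y)=4$, $k(-3,Y)=4Y^2$ and $k(0,Y)=Y^2$, neither $1$ nor $-3$ is periodic.

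By Lemma \ref{lem:haupt} and Theorem \ref{thm:crit}, any other periodic point is $x=-s(\tau)$ with $\tau \in \HH_{12} \subset \HH_6$. By Lemma \ref{lem:normal}, some conjugate of $x$ equals $\pm s(\tau_0)$. This conjugate is periodic, so Proposition \ref{prop:six} determines the sign. It is therefore one of the three numbers in the last column of the table in Section 4. Conversely, these numbers and their conjugates are periodic, by parts (a) and (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:g}(a)]
Since $g_1(X,X)=X(X-1)(X+2)$, Lemma \ref{lem:sym} shows that the values $0,\omega^i,-2\omega^i$ omitted by $F_{18}$ are periodic. By Lemma \ref{lem:haupt} and Theorem \ref{thm:crit}, any other periodic point is $x=2c(3\tau)$ with $\tau \in \HH_{18}$. If $(A,B,C)$ is the triple of $\tau$ at level $18$, then $z=3\tau$ satisfies $6Az^2+Bz+3C=0$, so $z \in \HH_6$. By Lemma \ref{lem:normal} and \eqref{eqn:sr}, $x^3=1-s^2(z)$ is conjugate to $8c^3(\tau_0)$. Hence $x$ is conjugate to $2\omega^ic(\tau_0)$ for some $i$, and this is one of the numbers \eqref{eqn:list}. The converse was proved in Proposition \ref{prop:c}, and integrality in Lemma \ref{lem:sym}.
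\end{proof}

\end{document}
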